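\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\qs}{q^{\mathrm{sol}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}
\title[Soliton asymptotics for KdV shock waves]{A short proof of the soliton asymptotics\\ for KdV shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egorova, Michor and Teschl showed that a Korteweg--de Vries shock wave whose initial
datum has finitely many moments is asymptotically a sum of solitons, up to a logarithmic
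distance from the wave front. We give a short proof of their theorem. The Marchenko kernel
at time $t$ is the convolution of the initial kernel with an Airy function, and we estimate this
convolution by taking absolute values. No derivatives of the scattering data or of the initial datum
are needed, and the error term improves slightly.
\end{abstract}

\maketitle

\section{Introduction and main results}

There are two established routes to the soliton asymptotics of the Korteweg--de Vries (KdV)
equation. The older one uses the Marchenko equation of the inverse scattering transform
\cite{Kh, ES, Sch}, and the other is nonlinear steepest descent \cite{DZ, GT}. When the initial
datum decays only like a power, both usually rely on the smoothness of the reflection coefficient,
which is spent on integrations by parts or on an analytic approximation. For steplike data this is
laborious. The continuous spectrum then contributes two terms which are sufficiently small only in
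combination, and their derivatives have to be matched at the point where the spectral
multiplicity changes. The point of this note is that all of this can be avoided, because the
Marchenko equation at time zero already expresses the required cancellation.

We consider the Cauchy problem
\begin{equation}\label{kdv}
q_t-6qq_x+q_{xxx}=0,\qquad q(x,0)=q(x),
\end{equation}
where $q(x)$ is real and approaches $0$ at $+\infty$ and $-c^2<0$ at $-\infty$. For exponentially
decaying perturbations of the step, the asymptotics in the sector $x\ge(4c^2+\varepsilon)t$ were
found in \cite{EGKT}. Egorova, Michor and Teschl \cite{EMT} allowed finitely many moments and came
within a logarithmic distance of the ray $x=4c^2t$. In \cite{EMT2} they treated the problem by
steepest descent. That result reaches the ray itself, but it requires nonresonant data with at least
four moments and more derivatives, and so it does not contain the theorem of \cite{EMT}.

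Let $-\kappa_N^2<\dots<-\kappa_1^2<-c^2$ be the eigenvalues of $-\frac{d^2}{dx^2}+q(x)$ and let
$\gamma_1,\dots,\gamma_N$ be the right norming constants (see Section~\ref{S:scat}). Put
\begin{equation}\label{qsol}
\begin{aligned}
\qs(x,t)&=-\sum_{j=1}^N\frac{2\kappa_j^2}{\cosh^2\theta_j},\\
\theta_j&=\kappa_jx-4\kappa_j^3t-\frac12\log\frac{\gamma_j^2}{2\kappa_j}
-\sum_{i=j+1}^N\log\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}.
\end{aligned}
\end{equation}
As in \cite{EMT}, the solution $q(x,t)$ of \eqref{kdv} is the classical solution provided by Grudsky
and Rybkin \cite{GR}. Its definition is recalled in Section~\ref{S:cauchy}. We prove the following.

\begin{theorem}\label{main}
Let $m\ge3$, and let $q(x)$ be a bounded continuous function with
\begin{equation}\label{decay}
\int_0^{\infty}\Big((1+x^m)|q(x)|+(1+x)|q(-x)+c^2|\Big)dx<\infty .
\end{equation}
Then there are positive constants $C$, $\ell$, $t_0$ such that
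\begin{equation}\label{est}
|q(x,t)-\qs(x,t)|\le C\big(\E^{-2c(x-4c^2t)}+t^{1-m}\big),\qquad t\ge t_0,\quad x\ge4c^2t+\ell .
\end{equation}
In particular, if $0<\beta\le m-1$, then $q(x,t)=\qs(x,t)+O(t^{-\beta})$ as $t\to\infty$, uniformly
in the region $x\ge4c^2t+\frac{\beta}{2c}\log t$.
\end{theorem}

This contains the main theorem of \cite{EMT}, which reads as follows.

\begin{proposition*}[{\cite[Theorem 1.1]{EMT}}]
Let $m_0\ge3$ and $n_0\ge2$ be integers and let $\varepsilon>0$ be small. Suppose that
$q\in C^{n_0}(\R)$ and
\[
\int_0^{\infty}(1+x^{m_0})\Big(\Big|\frac{d^n}{dx^n}q(x)\Big|
+\Big|\frac{d^n}{dx^n}\big(q(-x)+c^2\big)\Big|\Big)dx<\infty,\qquad 0\le n\le n_0 .
\]
Then, as $t\to\infty$,
\[
q(x,t)=\qs(x,t)+O\big(t^{-(m_0-\frac32-\varepsilon)}\big)\quad\text{for}\quad
x\ge4c^2t+\frac{m_0-\frac32-\varepsilon}{2c}\log t .
\]
\end{proposition*}

\begin{remark}
To deduce the proposition, note that $q'\in L^1(\R)$ makes $q$ bounded, and apply
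Theorem~\ref{main} with $m=m_0$ and $\beta=m_0-\frac32-\varepsilon$. The phases in \cite{EMT} are
written with $\kappa_j-\kappa_i$ in place of $\kappa_i-\kappa_j$. This changes $\theta_j$ by a
multiple of $\I\pi$ and leaves $\cosh^2\theta_j$ unchanged. The estimates in \cite[Section~4]{EMT}
are carried out in the smaller region with $c$ in place of $2c$ in the denominator. Here we obtain
the region as stated.
\end{remark}

The proof has three steps. The Marchenko equation at $t=0$ shows that its kernel is $O(x^{-m})$
(Lemma~\ref{L:decay}). Three elementary bounds on the Airy function carry this information to
time $t$ (Lemma~\ref{L:G}). A positive definite $N\times N$ matrix then controls the perturbation of the
reflectionless equation (Lemma~\ref{L:stab}). From the literature we take only the basic
scattering theory at $t=0$, the construction of the solution, and standard properties of the Airy
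function. Lemma~\ref{L:trunc} and estimate \eqref{conv} serve only to connect the solution of
\cite{GR} with the Marchenko equation. A reader who takes that equation as the starting point, as is
done in \cite[Section~4]{EMT}, may skip them.

Several of the ingredients are not new. Treating the continuous spectrum as a perturbation of the
reflectionless Marchenko equation is the scheme of \cite{Kh, ES, EMT}. Writing the kernel as an Airy
convolution is a standard device in the existence theory, see for example \cite{CK2}. Cutting the
initial kernel at a distance proportional to $x$ is a counterpart of the analytic approximation in
\cite{DZ, GT}. The uniform bound for the matrix $M$ in \eqref{M} and for its derivative appears in
Giavedoni \cite[Section~2.2]{Gi}. Lemma~\ref{L:sol} is classical \cite{Z, WT}, and we include its
proof for completeness. Our contribution is the observation that, combined in this way, these
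tools yield the full theorem without any analysis of the scattering data at $k=0$ or of their
derivatives at infinity.

\section{Scattering theory for the Schr\"odinger operator}\label{S:scat}

Throughout, $q(x)$ satisfies the assumptions of Theorem~\ref{main}, and $C$ denotes constants which
depend only on $q$ and $m$. We list the standard facts we need. They require only one moment; see
\cite{DT, M} for decaying potentials and \cite{BF, CK1, EGLT} for steplike ones.

The right Jost solution of $-\phi''+q\phi=k^2\phi$ has the form
\[
\phi(k,x)=\E^{\I kx}\Big(1+\int_0^\infty B(x,y)\E^{2\I ky}dy\Big).
\]
The function $B(x,\cdot)$ depends only on the restriction of $q$ to $(x,\infty)$, and
\begin{equation}\label{B}
|B(x,y)|\le\E^{\sigma_1(x)}\sigma(x+y),\qquad
\sigma(x)=\int_x^\infty|q(s)|ds,\quad\sigma_1(x)=\int_x^\infty\sigma(s)ds .
\end{equation}
There are finitely many eigenvalues $-\kappa_j^2$, with norming constants
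$\gamma_j=\|\phi(\I\kappa_j,\cdot)\|_{L^2(\R)}^{-1}$. The right reflection coefficient $R(k)$ belongs to
$L^2(\R)$, and the left transmission coefficient $T_1(\lambda)$ is bounded on $[-c^2,0]$. For every
$x\in\R$ the Marchenko equation
\begin{equation}\label{March}
B(x,y)+F(x+y)+\int_0^\infty F(x+y+s)B(x,s)ds=0,\qquad y>0,
\end{equation}
holds with the kernel $F=F_R+F_T+F_d$, where
\begin{equation}\label{F}
\begin{gathered}
F_R(x)=\frac1\pi\int_\R R(k)\E^{2\I kx}dk,\qquad
F_d(x)=2\sum_{j=1}^N\gamma_j^2\E^{-2\kappa_jx},\\
F_T(x)=\frac1\pi\int_0^c|T_1(-h^2)|^2\,\E^{-2hx}\frac{h\,dh}{\sqrt{c^2-h^2}} .
\end{gathered}
\end{equation}
About the two continuous parts we use only the following immediate consequences:
\begin{equation}\label{crude}
F_R\in L^2(\R),\qquad F_T\in L^1(\R_+),\qquad 0\le F_T(x)\le C(1+\E^{-2cx}).
\end{equation}

\begin{lemma}\label{L:decay}
The kernel $F$ is bounded on every right half-line, and there is an $x_0>0$ such that
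$|F(x)|\le Cx^{-m}$ for $x\ge x_0$.
\end{lemma}

\begin{proof}
On $(x,\infty)$ we have $F\in L^2+L^\infty$, while $B(x,\cdot)\in L^1\cap L^\infty$. So \eqref{March}
shows that $F$ is bounded there. By \eqref{B} we can choose $x_0>0$ with $\|B(x,\cdot)\|_1\le\frac12$
for $x\ge x_0$. For such $x$, \eqref{March} gives
\[
\|F\|_{L^\infty(x,\infty)}\le\E^{\sigma_1(x)}\sigma(x)+\tfrac12\|F\|_{L^\infty(x,\infty)},
\]
and $\sigma(x)\le Cx^{-m}$ by \eqref{decay}.
\end{proof}

The solution of \eqref{kdv} is defined through the truncated data $q^a=q\chi_{(a,\infty)}$,
$a\le-1$, whose scattering quantities we mark by a superscript $a$. Since $q^a$ decays on both
sides, \eqref{March} holds for it with $F^a=F_R^a+F_d^a$. Moreover
$|R^a(k)|\le\min\{1,2\|q^a\|_1/|k|\}$. This follows from $|R^a|,|T^a|\le1$ and the formula
$2\I kR^a/T^a=\int\E^{-\I kx}q^a\phi_-^a\,dx$, in which the left Jost solution obeys
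$|\phi_-^a|\le\exp(\|q^a\|_1/|k|)$; see \cite{DT}. Hence $\|F_R^a\|_2\le C|a|^{1/2}$.

Let $\mu=\|q\|_\infty^{1/2}$. Then $c$, all $\kappa_j$ and all $\kappa_j^a$ are at most $\mu$.

\begin{lemma}\label{L:trunc}
We have $F^a=F$ on $(a,\infty)$, and $\|\E^{3\mu x}(F^a-F)\|_{L^2(\R)}\to0$ as $a\to-\infty$.
\end{lemma}

\begin{proof}
For $x\ge a$ we have $B^a(x,\cdot)=B(x,\cdot)$. So the function $\Delta=F^a-F$, which is bounded on
$(a,\infty)$ by the preceding argument, satisfies
\[
\Delta(x+y)+\int_0^\infty\Delta(x+y+s)B(x,s)ds=0,\qquad x\ge a,\quad y>0 .
\]
Taking $x=x_0$ gives $\Delta=0$ on $(x_0,\infty)$. Taking $x=a$ then leaves a homogeneous Volterra
equation on $(a,x_0)$ with a bounded kernel, so $\Delta=0$ there as well.

On $(0,1)$ we now have $\E^{-2\mu}F_d^a(0)\le F_d^a=F-F_R^a$. Taking $L^2(0,1)$ norms gives
$F_d^a(0)\le C|a|^{1/2}$. Thus for $x\le0$,
\[
|\Delta(x)|\le|F_R^a(x)|+|F_R(x)|+C|a|^{1/2}\E^{-2\mu x},
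\]
and therefore $\|\E^{3\mu x}\Delta\|_{L^2(-\infty,a)}\le C|a|^{1/2}\E^{\mu a}\to0$.
\end{proof}

\section{The Cauchy problem and the time-dependent kernel}\label{S:cauchy}

Define $F_R(x,t)$, $F_T(x,t)$ and $F_d(x,t)$ by inserting the factors $\E^{8\I k^3t}$, $\E^{8h^3t}$
and $\E^{8\kappa_j^3t}$ into \eqref{F}, the Fourier integral being taken in the $L^2$ sense. Let
$F(x,t)$ be their sum, and define $F^a(x,t)$ in the same way. The following result specifies the
solution we study; see also \cite{Ry}.

\begin{proposition*}[\cite{CK2}, {\cite[Theorem 1.1]{GR}}]
For $t>0$ the classical solution of the KdV equation with initial datum $q^a$ is
$q^a(x,t)=-\pa_xB^a(x,0,t)$, where $B^a(x,\cdot,t)$ is the unique solution in $L^2(\R_+)$ of
\eqref{March} with the kernel $F^a(\cdot,t)$. As $a\to-\infty$, the functions $q^a(x,t)$ converge
locally uniformly in $\R\times(0,\infty)$ to a classical solution. This limit is the solution
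$q(x,t)$ of \eqref{kdv}.
\end{proposition*}

For $t\ge1$ put
\[
A_t(u)=(3t)^{-1/3}\Ai\big((3t)^{-1/3}u\big),\qquad \cA_t(u)=|A_t(u)|+|A_t'(u)| .
\]
We recall from \cite[\S\S9.5--9.7, (9.10.13)]{dlmf} that $\Ai$ is bounded, that
$|\Ai'(z)|\le C(1+|z|)^{1/4}$, and that
\[
\Ai(z)>0>\Ai'(z),\qquad \Ai(z)-\Ai'(z)\le C\E^{-z^{3/2}/2}\qquad\text{for } z\ge0 .
\]
Furthermore, convolution with $A_t$ acts on $L^1\cap L^2$ as the Fourier multiplier $\E^{\I\xi^3t}$, and
\begin{equation}\label{Lap}
\int_\R A_t(u)\E^{2hu}du=\E^{8h^3t},\qquad h>0 .
\end{equation}

\begin{lemma}\label{L:airy}
Uniformly in $t\ge1$,
\begin{align}
\cA_t(u)&\le C(1+|u|/t)^{1/4}, && u\in\R,\label{A1}\\
\cA_t(u)&\le C\E^{-cu/3}, && u\ge2c^2t,\label{A2}\\
\int_\R\cA_t(u)\E^{2cu}du&\le C\E^{8c^3t}.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds follow by scaling. For \eqref{A2}, note that $z=(3t)^{-1/3}u$ satisfies
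$\frac12z^{3/2}=\frac u2\sqrt{u/(3t)}\ge cu/3$. By \eqref{Lap} and an integration by parts,
\[
\int_\R(A_t-A_t')(u)\,\E^{2cu}du=(1+2c)\E^{8c^3t}.
\]
On $\R_+$ we have $A_t-A_t'=\cA_t$. The contribution of $\R_-$, both to this integral and to the one in
\eqref{A3}, is $O(1)$ by \eqref{A1}.
\end{proof}

Each of the three parts of the kernel evolves by convolution with $A_t$. For $F_d$ this is
\eqref{Lap}, and for $F_T$ it follows from \eqref{Lap}, \eqref{crude} and Fubini's theorem. The
function $F_R=F-F_T-F_d$ lies in $L^1(\R_+)$ by Lemma~\ref{L:decay}, so the claim holds for
$F_R\chi_{(-n,\infty)}\in L^1\cap L^2$. We may let $n\to\infty$ because $F_R\in L^2(\R)$ and
$A_t\in L^2(\R_+)$. The same reasoning applies to $F^a$. Thus, with $G=F-F_d=F_R+F_T$,
\begin{equation}\label{G}
G(\cdot,t)=A_t*G,\qquad (F^a-F)(\cdot,t)=A_t*(F^a-F).
\end{equation}
By dominated convergence both functions are $C^1$, and their derivatives are the convolutions with
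$A_t'$. Since $\E^{3\mu u}\cA_t(u)\in L^2(\R)$, Lemma~\ref{L:trunc} and the Cauchy--Schwarz inequality
give, for each fixed $t\ge1$,
\begin{equation}\label{conv}
\sup_{x\in\R}\E^{3\mu x}\Big(|(F^a-F)(x,t)|+|\pa_x(F^a-F)(x,t)|\Big)\to0,\qquad a\to-\infty .
\end{equation}

The next lemma is the main estimate.

\begin{lemma}\label{L:G}
For $t\ge\max\{1,x_0/(2c^2)\}$ and $x\ge4c^2t$,
\[
|G(x,t)|+|\pa_xG(x,t)|\le C\big(\E^{-2c(x-4c^2t)}+t^{-1/4}x^{5/4-m}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{G} the left side is at most $\int_\R\cA_t(x-s)|G(s)|ds$. We split this integral at $s=x/2$.

If $s\ge x/2$, then $|x-s|\le s$ and $s\ge2c^2t\ge x_0$. Hence $\cA_t(x-s)\le C(s/t)^{1/4}$ by
\eqref{A1}, and $|G(s)|\le Cs^{-m}$ by Lemma~\ref{L:decay}. This part is at most $Ct^{-1/4}x^{5/4-m}$.

If $s\le x/2$, then $u=x-s\ge x/2\ge2c^2t$. By \eqref{crude}, \eqref{A2} and \eqref{A3}, this part is
at most
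\[
C\int_{x/2}^\infty\E^{-cu/3}\big(|F_R(x-u)|+1\big)du+C\E^{-2cx}\int_\R\cA_t(u)\E^{2cu}du
\le C\E^{-cx/6}+C\E^{8c^3t-2cx}.
\]
Finally, $\E^{-cx/6}\le Cx^{1-m}\le Ct^{-1/4}x^{5/4-m}$ for $x\ge4c^2t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first solve the Marchenko equation with the kernel $F_d(\cdot,t)$. (If $N=0$, then below
$\cR=I$ and $B_d=0$.) Put
\[
e_j(y)=\E^{-2\kappa_jy},\qquad w_j=2\gamma_j^2\E^{-2\kappa_j(x-4\kappa_j^2t)},\qquad
\langle\varphi,\psi\rangle=\int_0^\infty\varphi\psi\,dy,
\]
and let $W=\diag(w_j)$ and $K=\diag(\kappa_j)$. The Gram matrix $\Gamma$ with entries
$\langle e_i,e_j\rangle=\frac1{2(\kappa_i+\kappa_j)}$ is positive definite. Since
$\pa_xW^{-1}=2KW^{-1}$, the matrix $M=(W^{-1}+\Gamma)^{-1}$ satisfies
\begin{equation}\label{M}
0<M\le\Gamma^{-1},\qquad \pa_xM=-2MKW^{-1}M=-2MK(I-\Gamma M).
\end{equation}
So $M$ and $\pa_xM$ are bounded uniformly in $x$ and $t$, however large or small the $w_j$ are.

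The integral operator with the kernel $F_d(x+y+s,t)$ is
$\cD\varphi=\sum_jw_j\langle e_j,\varphi\rangle e_j$. Comparing coefficients of the $e_j$ shows that
$\cR=(I+\cD)^{-1}$ and the solution $B_d$ of $(I+\cD)B_d=-\sum_jw_je_j$ are given by
\begin{equation}\label{R}
\cR\varphi=\varphi-\sum_{i,j}M_{ij}\langle e_j,\varphi\rangle e_i,\qquad B_d=-\sum_{i,j}M_{ij}e_i .
\end{equation}
The corresponding reflectionless solution is $q_d(x,t)=-\pa_xB_d(x,0,t)$.

\begin{lemma}\label{L:sol}
There is an $\alpha>0$ such that $q_d(x,t)=\qs(x,t)+O(\E^{-\alpha t})$ as $t\to\infty$, uniformly in
$x\in\R$.
\end{lemma}

\begin{proof}
Let $\tau=\det(I+W\Gamma)$. All entries of $K\Gamma+\Gamma K$ equal $\frac12$, so
\[
\pa_x\log\tau=-2\tr(MK\Gamma)=-\tr\big(M(K\Gamma+\Gamma K)\big)=\tfrac12B_d(x,0,t).
\]
Hence $q_d=-2\pa_x^2\log\tau$. Expanding in principal minors and using Cauchy's determinant,
\[
\tau=\sum_{J\subset\{1,\dots,N\}}\tau_J,\qquad
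\tau_J=\prod_{i\in J}\frac{w_i}{4\kappa_i}\prod_{i,l\in J,\ i<l}
\Big(\frac{\kappa_l-\kappa_i}{\kappa_l+\kappa_i}\Big)^2 .
\]
Each $\tau_J$ is positive, and $\pa_x\tau_J$ is a constant multiple of $\tau_J$.

Given $(x,t)$, choose $j$ such that $4\kappa_j^2$ is nearest to $x/t$. Then $w_i=O(\E^{-\alpha t})$ for
$i<j$ and $w_i^{-1}=O(\E^{-\alpha t})$ for $i>j$, where $\alpha$ is $\kappa_1$ times the smallest gap
between the numbers $4\kappa_i^2$ (any $\alpha$ will do if $N=1$). Put
\[
\tau_*=\tau_{\{j+1,\dots,N\}}+\tau_{\{j,\dots,N\}}=\tau_{\{j+1,\dots,N\}}\big(1+\E^{-2\theta_j}\big).
\]
Every other $\tau_J$ is $O(\E^{-\alpha t})$ times one of these two terms. Thus
$\pa_x^n(\tau-\tau_*)=O(\E^{-\alpha t})\tau_*$ and $\pa_x^n\tau_*=O(\tau_*)$ for $n=0,1,2$, which gives
\[
q_d=-2\pa_x^2\log\tau_*+O(\E^{-\alpha t})=-\frac{2\kappa_j^2}{\cosh^2\theta_j}+O(\E^{-\alpha t}).
\]
The summands of $\qs$ with $i\ne j$ are $O(\min\{w_i,w_i^{-1}\})=O(\E^{-\alpha t})$.
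\end{proof}

Next we perturb the kernel. Let $g$ be a $C^1$ function on an open right half-line, such that $g$ and
$g'$ are integrable near $+\infty$ and tend to zero there. For $x$ in this half-line put
\[
\eta_p(g)=\|g\|_{L^p(x,\infty)}+\|g'\|_{L^p(x,\infty)},\qquad p=1,\infty .
\]

\begin{lemma}\label{L:stab}
There are $\delta>0$ and $C$, depending only on $\kappa_1,\dots,\kappa_N$, with the following
property. If $\eta_1(g)<\delta$, then \eqref{March} with the kernel $F_d(\cdot,t)+g$ has a unique
solution $B(x,\cdot)\in L^1(\R_+)$. This solution is bounded, and
\[
|\pa_xB(x,0)+q_d(x,t)|\le C\eta_\infty(g).
\]
\end{lemma}

\begin{proof}
We work in $X_1=L^1(\R_+)$ and in the space $X_\infty$ of continuous functions on $[0,\infty)$
vanishing at infinity. By \eqref{M} and \eqref{R}, the operators $\cR$, $\pa_x\cR$ and the functions
$B_d$, $\pa_xB_d$ are bounded in both spaces by a constant depending only on the $\kappa_j$. Equation
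\eqref{March} is equivalent to
\begin{equation}\label{fix}
B-B_d=-\cR f,\qquad f(x,y)=g(x+y)+\int_0^\infty g(x+y+s)B(x,s)ds .
\end{equation}
The map $x\mapsto g(x+\cdot)$ is $C^1$ with values in $X_p$. Hence the integral operator in \eqref{fix},
acting from $X_1$ to $X_p$, is $C^1$ in $x$. Both it and its derivative have norm at most $\eta_p(g)$.
For small $\delta$ the Neumann series therefore gives a unique solution $B\in X_1$, which is $C^1$ in
$x$. By \eqref{fix} it is also $C^1$ with values in $X_\infty$.

Let $\nu_p=\|B-B_d\|_p+\|\pa_x(B-B_d)\|_p$. From \eqref{fix} and its derivative we obtain, for
$p=1,\infty$,
\[
\nu_p\le C\big(\|f\|_p+\|\pa_xf\|_p\big)\le C\eta_p(g)\big(1+\|B\|_1+\|\pa_xB\|_1\big)
\le C_1\eta_p(g)(1+\nu_1).
\]
Take $\delta\le1/(2C_1)$. The case $p=1$ gives $\nu_1\le1$, and then the case $p=\infty$ gives
$\nu_\infty\le2C_1\eta_\infty(g)$.
\end{proof}

We can now finish the proof. Let $t\ge t_0$ and $x\ge4c^2t+\ell$, and put $g=G(\cdot,t)$. For large
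$t_0$, Lemma~\ref{L:G} gives
\[
\eta_\infty(g)\le C\big(\E^{-2c(x-4c^2t)}+t^{1-m}\big),\qquad
\eta_1(g)\le C\big(\E^{-2c\ell}+t^{2-m}\big).
\]
Choose $\ell$ and $t_0$ so large that the second bound is less than $\delta$, and fix $(x,t)$. Write
$F^a(\cdot,t)=F_d(\cdot,t)+g^a$. By \eqref{conv}, $\eta_p(g^a)\to\eta_p(g)$ as $a\to-\infty$, so
Lemma~\ref{L:stab} applies to $g^a$ once $|a|$ is large. The solution it provides lies in
$L^1\cap L^\infty\subset L^2$ and hence equals $B^a$. Therefore
$|q^a(x,t)-q_d(x,t)|\le C\eta_\infty(g^a)$, and in the limit $a\to-\infty$,
\[
|q(x,t)-q_d(x,t)|\le C\big(\E^{-2c(x-4c^2t)}+t^{1-m}\big).
\]
By Lemma~\ref{L:sol} this proves \eqref{est}. If $x\ge4c^2t+\frac\beta{2c}\log t$ with $\beta>0$, then
$\E^{-2c(x-4c^2t)}\le t^{-\beta}$, and $x\ge4c^2t+\ell$ for large $t$. This gives the last assertion of
Theorem~\ref{main}. \qed

\end{document}
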